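\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\oh}[2]{{\bf O}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\fit}[1]{{\bf F}(#1)}
\newcommand{\van}[1]{{\rm Van}(#1)}
\newcommand{\V}[1]{{\rm V}(#1)}
\newcommand{\Vv}[1]{{\rm V_v}(#1)}
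\newcommand{\Gv}[1]{\Gamma_{\rm v}(#1)}
\newcommand{\sv}[1]{\sigma_{\rm v}(#1)}

\begin{document}

\title[Prime graphs on class sizes]{On the Prime Graphs of Class Sizes and of Vanishing Class Sizes in Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group, we show that the prime graph on the sizes of the vanishing conjugacy classes has no four pairwise nonadjacent vertices, and that it either is connected of diameter at most three or consists of two complete components. These bounds are sharp. We then study which graphs occur as the prime graph on all class sizes. A graph with at least two complete vertices occurs if and only if its complement is bipartite, and ``two'' cannot be lowered. For graphs without complete vertices we give an exact combinatorial criterion, and we prove that deciding it is NP-complete.
\end{abstract}

\maketitle

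\section{Introduction}

A good deal of the structure of a finite group $G$ can be read from the way in which primes are distributed among its conjugacy class sizes. This distribution is recorded by the \emph{prime graph} $\Gamma(G)$. Its vertex set $\V G$ consists of the primes dividing some class size, and two distinct primes are adjacent when their product divides some class size. We call a set of pairwise adjacent vertices a \emph{clique}, and we call a vertex \emph{complete} if it is adjacent to every other vertex.

The shape of $\Gamma(G)$ is strongly restricted. By work of Kazarin \cite{kazarin}, Bertram, Herzog and Mann \cite{BHM}, Alfandary \cite{alfandary} and Dolfi \cite{dolfi95}, this graph either has two complete components or is connected of diameter at most three. Dolfi \cite{dolfi06} proved that any three vertices span an edge. These results culminated in the theorem of Dolfi, Pacifici, Sanus and Sotomayor \cite{DPSS} that the complement of $\Gamma(G)$ is bipartite. In a related direction, Casolo and Dolfi \cite{CD07} showed that $|\V G|\leq 7\sigma(G)$, where $\sigma(G)$ is the largest number of distinct primes dividing one class size. We refer to \cite{camina} and \cite{survey} for surveys.

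An element of $G$, or its class, is \emph{vanishing} if some irreducible character of $G$ takes the value $0$ on it. Keeping only the vanishing classes in the above definitions, we obtain $\Gv G$, $\Vv G$ and $\sv G$. Dolfi, Pacifici and Sanus \cite{DPS} proved that if $p\notin\Vv G$, then $G$ is $p$-nilpotent with abelian Sylow $p$-subgroups. The edges of $\Gv G$ were investigated by Bianchi, Brough, Camina and Pacifici \cite{BBCP}, for groups with a nonabelian minimal normal subgroup. Our first result describes the overall shape of $\Gv G$, with no hypothesis on the group.

\begin{thmA}
Let $G$ be a finite nonabelian group.
\begin{enumeratei}
\item Among any four vertices of $\Gv G$, at least two are adjacent.
\item Either $\Gv G$ is connected of diameter at most three, or it has exactly two components and both are complete graphs.
\item The set $\Vv G$ is a union of at most four cliques, and $|\Vv G|\leq 11\,\sv G$.
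\end{enumeratei}
\end{thmA}

Parts (a) and (b) are best possible. In particular, Example~\ref{triple} has three pairwise nonadjacent vertices, so the theorems of \cite{dolfi06} and \cite{DPSS} are false for vanishing classes.

All these results restrict the graph, and the converse problem is to decide which graphs do occur as $\Gamma(G)$. It has been solved for particular families, such as regular graphs \cite{CDPS}, graphs with a cut vertex \cite{cut} and block squares \cite{block}. We show that, as soon as two complete vertices are present, the condition of \cite{DPSS} is the only obstruction.

\begin{thmB}
Let $\Lambda$ be a graph on a finite set of primes, with at least two complete vertices. The following are equivalent.
\begin{enumeratei}
\item $\Lambda=\Gamma(G)$ for some finite group $G$.
\item The complement of $\Lambda$ is bipartite.
\item $\Lambda=\Gamma(G)=\Gv G$ for some finite metanilpotent group $G$.
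\end{enumeratei}
The equivalence fails for graphs with exactly one complete vertex.
\end{thmB}

Since two complete vertices can be added to any graph, we obtain the following.

\begin{cor}
A finite graph is isomorphic to an induced subgraph of $\Gamma(G)$, for some finite group $G$, if and only if its complement is bipartite.
\end{cor}

Graphs without complete vertices behave very differently. Starting from a structure theorem of Casolo, Dolfi, Pacifici and Sanus \cite{CDPS}, we characterize those which occur in terms of \emph{tree models}, a purely combinatorial notion introduced in Definition~\ref{model}. We also show that no efficient test can replace this criterion unless ${\rm P}={\rm NP}$.

\begin{thmC}
Let $\Lambda$ be a graph on a finite nonempty set of primes, with no complete vertex. Then $\Lambda=\Gamma(G)$ for some finite group $G$ if and only if $\Lambda$ has a tree model. This depends only on the isomorphism type of $\Lambda$, and deciding it is NP-complete.
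\end{thmC}

Some questions are left open. For graphs with exactly one complete vertex we obtain an obstruction (Proposition~\ref{one}), but not a full criterion. We do not know whether three cliques always suffice in Theorem~A(c), and we do not expect the constant $11$ to be optimal.

From now on, all groups and graphs are finite.

\section{Preliminaries}

We write $\van G$ for the set of vanishing elements of $G$. For a prime $p$ and a Sylow $p$-subgroup $P$ of $G$, we set
\[
\A_p=\A_p(G)=\{g\in G\;:\; p \text{ divides } |g^G|\},\qquad \nu_p=|\norm GP:\cent GP|.
\]
Thus $g\notin\A_p$ if and only if $g$ centralizes a Sylow $p$-subgroup, and $p\notin\V G$ if and only if $P$ is central. By Burnside's transfer theorem, $\nu_p=1$ if and only if $G$ is $p$-nilpotent and $P$ is abelian.

Three elementary facts will be used without comment. If $N\trianglelefteq G$, then $|(gN)^{G/N}|$ divides $|g^G|$. If $gN$ is vanishing in $G/N$, then $g$ is vanishing in $G$. If $g$ does not centralize some chief factor of $p$-power order, then $g\in\A_p$.

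The next two statements collect the results that we quote. Several of them depend on the classification of finite simple groups.

\begin{theorem}\label{ordinary}
Let $G$ be a group.
\begin{enumeratei}
\item {\rm \cite{DPSS}} The set $\V G$ is a union of two (possibly empty) cliques of $\Gamma(G)$.
\item {\rm \cite{CD07}} We have $|\V G|\leq 7\sigma(G)$.
\item {\rm \cite[Theorem B(i)]{CD09}} If $p$ and $q$ are distinct nonadjacent vertices of $\Gamma(G)$, then $G$ is $\{p,q\}$-solvable.
\item {\rm \cite{CDPS}} If $\Gamma(G)$ has no complete vertex, then $G$ is a semidirect product of two abelian groups of coprime orders.
\end{enumeratei}
\end{theorem}

\begin{theorem}\label{vanishing}
Let $G$ be a group.
\begin{enumeratei}
\item {\rm \cite[Theorems B and D]{INW}} If $G$ is nilpotent, then every noncentral element is vanishing. If $G$ is solvable and not nilpotent, then every element outside the penultimate term of the ascending Fitting series is vanishing.
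\item {\rm \cite{MT}} If $G$ is not solvable, then $|\van G|\geq \frac{1067}{1260}|G|$.
\item {\rm \cite[Theorem B]{BBCP}} If $\fit G=1$, then $\Gv G$ is the complete graph on the prime divisors of $|G|$.
\end{enumeratei}
\end{theorem}

The counting argument in the following lemma is of a kind that goes back to It\^o \cite{ito}.

\begin{lemma}\label{count}
Let $G$ be a group and $p$ a prime.
\begin{enumeratei}
\item We have $|G\setminus\A_p|\leq |G|/\nu_p$.
\item Suppose that $\A_p$ lies in a proper normal subgroup $N$ of $G$. Then $\nu_p=1$, and every element of $G\setminus N$ centralizes exactly one Sylow $p$-subgroup. Moreover, $\A_p\subseteq\A_t$ for every prime $t$ dividing $|G:N|$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup and $C=\cent GP$. The set $G\setminus\A_p$ is the union of the centralizers of the $|G:\norm GP|$ Sylow $p$-subgroups, and (a) follows.

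For (b), note that $|C\setminus N|=|C|(1-1/|CN:N|)\leq |C|(1-1/|G:N|)$. We count the pairs consisting of an element of $G\setminus N$ and a Sylow $p$-subgroup that it centralizes. This gives
\[
|G\setminus N|\leq |G:\norm GP|\,|C\setminus N|\leq |G\setminus N|/\nu_p .
\]
So equality holds throughout, and the first two assertions follow.

Now let $g\notin\A_t$. Then $g$ centralizes a Sylow $t$-subgroup, hence some element $x\notin N$. Therefore $g$ normalizes the unique Sylow $p$-subgroup centralized by $x$. As $\nu_p=1$, it centralizes this subgroup, and $g\notin\A_p$.
\end{proof}

We use the standard theory of coprime action, as in \cite[Chapters 3 and 4]{isaacs}. Recall that if $A$ acts coprimely on $K$, then every $A$-invariant $p$-subgroup of $K$ lies in an $A$-invariant Sylow $p$-subgroup $P$. For any such $P$ and any $B\leq A$, the group $\cent PB$ is a Sylow $p$-subgroup of $\cent KB$.

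\begin{lemma}\label{coprime}
Let $G=K\rtimes A$, where $A$ is abelian and $(|K|,|A|)=1$.
\begin{enumeratei}
\item Every element of $G$ outside $K\cent AK$ is vanishing, and does not centralize $K$.
\item If $U\leq K$ is $A$-invariant, then $|\cent KA:\cent UA|$ divides $|K:U|$.
\item If $K$ is abelian, then every element of $G$ is conjugate to some $ka$ with $a\in A$ and $k\in\cent Ka$. For such an element, $|(ka)^G|=|K:\cent Ka|\,|A:\cent Ak|$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(a) Let $g\in Ka$, where $a\in A\setminus\cent AK$. Suppose that $a$ fixes every class of $K$. Then every class meets $\cent Ka$ by Glauberman's lemma, so $\cent Ka=K$, a contradiction. By Brauer's permutation lemma, $a$ therefore moves some $\theta\in\irr K$, and so does $g$. The inertia subgroup of $\theta$ is normal in $G$ and does not contain $g$. The irreducible characters of $G$ over $\theta$ are induced from this subgroup, so they vanish at $g$.

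(b) For each prime $p$, choose $A$-invariant Sylow $p$-subgroups $P_0\leq P$ of $U$ and $K$ respectively. Then $|\cent PA:\cent{P_0}A|\leq|P:P_0|$, and these are the $p$-parts of the two indices.

(c) Write an element as the product of its $\pi(K)$-part and its $\pi(A)$-part, and conjugate the latter into $A$. Then $\cent G{ka}=\cent Gk\cap\cent Ga=\cent Ka\cent Ak$.
\end{proof}

We partition the prime divisors of $|G|$ into the sets
\[
\kappa=\{p\;:\;\nu_p>1\}\qquad\text{and}\qquad\alpha=\{p\;:\;\nu_p=1\}.
\]
Intersecting the normal $p$-complements for $p\in\alpha$, we get a decomposition
\begin{equation}\label{split}
G=O\rtimes A,
\end{equation}
where $O$ is a Hall $\kappa$-subgroup and $A$ is an abelian Hall $\alpha$-subgroup. We write $A_p$ for the Sylow $p$-subgroup of $A$. Note that $\kappa\subseteq\V G$, and that $\kappa$ is nonempty when $G$ is nonabelian.

\section{Theorem A}

We treat the sets $\kappa$ and $\alpha$ separately. Let us say that a prime $p$ is \emph{exposed} in $G$ if $G$ has a proper normal subgroup $N$ with $G\setminus N\subseteq\van G\cap\A_p$. If $p$ is exposed in a quotient of $G$, then it is exposed in $G$.

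\begin{lemma}\label{exposed}
Let $p\in\kappa$. If $G$ is solvable, or if $G$ is $p$-solvable and $\nu_p=2$, then $p$ is exposed in $G$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is solvable. If $G$ is $p$-nilpotent, then $G/\oh{p'}G$ is a nonabelian $p$-group. By Theorem~\ref{vanishing}(a), the centre of this quotient shows that $p$ is exposed.

Otherwise, let $X$ be a quotient of $G$ of least order that is not $p$-nilpotent. The $p$-nilpotent groups form a saturated formation, so $X$ has trivial Frattini subgroup and a unique minimal normal subgroup $V$. Thus $V=\fit X=\cent XV$. Since $X/V$ is $p$-nilpotent and $X$ is not, $V$ is a $p$-group. Let $N$ be the penultimate term of the ascending Fitting series of $X$, so that $V\leq N<X$. The elements of $X\setminus N$ are vanishing by Theorem~\ref{vanishing}(a). They lie in $\A_p(X)$, as they do not centralize $V$.

Now suppose that $G$ is $p$-solvable and $\nu_p=2$. A Sylow $p$-subgroup of $G$ is abelian, since otherwise its centre would have index at least $4$. Hence $p\nmid\nu_p$, and $p$ is odd. By the Hall--Higman lemma, $X=G/\oh{p'}G$ has a normal self-centralizing Sylow $p$-subgroup $P$, and $|X:P|=\nu_p=2$. Lemma~\ref{coprime}(a) gives $X\setminus P\subseteq\van X\cap\A_p(X)$.
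\end{proof}

The next result extends to vanishing classes a theorem of It\^o \cite{ito}, according to which $G$ is $p$-nilpotent or $q$-nilpotent whenever $p$ and $q$ are nonadjacent in $\Gamma(G)$.

\begin{proposition}\label{kappa}
For every $p\in\kappa$ we have $|\van G\cap\A_p|>|G|/3$. Moreover, $\kappa$ is a clique of $\Gv G$.
\end{proposition}

\begin{proof}
If $G$ is solvable, Lemma~\ref{exposed} gives $|\van G\cap\A_p|\geq|G|/2$. Otherwise, by Lemma~\ref{count}(a) and Theorem~\ref{vanishing}(b), this set has at least $(\frac12-\frac{193}{1260})|G|>|G|/3$ elements. In particular $\kappa\subseteq\Vv G$.

Assume that $p,q\in\kappa$ are distinct and nonadjacent in $\Gv G$. If $p$ is exposed by way of the subgroup $N$, then $\A_q\subseteq N$, and Lemma~\ref{count}(b) gives the contradiction $\nu_q=1$. So neither $p$ nor $q$ is exposed, and $G$ is not solvable.

No element of $\A_p\cap\A_q$ is vanishing. Hence Lemma~\ref{count}(a) and Theorem~\ref{vanishing}(b) give
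\[
1-\frac1{\nu_p}-\frac1{\nu_q}\;\leq\;\frac{193}{1260}\;<\;\frac16,
\]
which forces $\nu_p=\nu_q=2$. By Lemma~\ref{exposed}, $G$ is neither $p$-solvable nor $q$-solvable. So $pq$ divides $|G/R|$, where $R$ is the solvable radical of $G$. By Theorem~\ref{vanishing}(c), $p$ and $q$ are adjacent in $\Gv{G/R}$, and therefore in $\Gv G$. This is a contradiction.
\end{proof}

For a prime in $\alpha$, we can pass from vanishing classes of $G$ to arbitrary classes of a subgroup.

\begin{proposition}\label{local}
Let $q\in\alpha$, and suppose that a Sylow $q$-subgroup $Q$ of $G$ is not central. Set $K=\oh{q'}G$ and $C=\cent KQ$.
\begin{enumeratei}
\item For $x\in Q\setminus\zent G$ and $c\in C$, the element $xc$ is vanishing in $G$, and its class size is a multiple of $|K:\cent Kx|\,|c^C|$. In particular, $\Gamma(C)$ is a subgraph of $\Gv G$, and $\sigma(C)\leq\sv G$.
\item If $q\in\Vv G$, then the other vertices of $\Gv G$ that are not adjacent to $q$ are covered by two cliques.
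\end{enumeratei}
\end{proposition}

\begin{proof}
(a) We have $G=K\rtimes Q$, and $xc$ is vanishing by Lemma~\ref{coprime}(a). Since $Q$ centralizes $xc$, the class size of this element is $|K:U|$, where $U=\cent Kx\cap\cent Kc$. Lemma~\ref{coprime}(b), applied to the $Q$-invariant subgroups $U\leq\cent Kx$, shows that $|C:\cent Cc|$ divides $|\cent Kx:U|$.

(b) Let $\rho$ be the set of prime divisors of $|K:C|$. For $p\in\rho$, choose a $Q$-invariant Sylow $p$-subgroup $P$ of $K$, and put $Q(p)=\cent QP$. This is a proper subgroup of $Q$, and $p$ divides $|K:\cent Kx|$ for every $x\in Q\setminus Q(p)$. No group is the union of two proper subgroups, so (a) shows that $\rho$ is a clique of $\Gv G$. It also shows that every prime in $\rho$ is adjacent to every other prime in $\V C$. By Theorem~\ref{ordinary}(a), the set $\rho\cup\V C$ is thus a union of two cliques of $\Gv G$.

Let $p\neq q$ be a vertex not adjacent to $q$, and take $g\in\van G\cap\A_p$. Then $g\notin\A_q$, so we may assume that $g=yc$ with $y\in Q$ and $c\in C$. Since $Q\times\cent Cc$ centralizes $g$, the prime $p$ divides $|K:C|\,|c^C|$. Hence $p\in\rho\cup\V C$.
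\end{proof}

\begin{proposition}\label{far}
Let $q\in\alpha$ be a vertex of $\Gv G$ with no neighbour in $\kappa$. Then $q$ is adjacent to all the other vertices of $\Gv G$ that lie in $\alpha$.
\end{proposition}

\begin{proof}
With the notation of \eqref{split}, let $N=O\cent AO$. Every $t\in\alpha\cap\Vv G$ divides $|G:N|$, because $A_t$ is not central. In particular $N<G$.

By Lemma~\ref{coprime}(a), every $g\in G\setminus N$ is vanishing and satisfies $\cent Og<O$. So $|g^G|$ is divisible by a prime in $\kappa$, and hence not by $q$. Therefore $\A_q\subseteq N$. Lemma~\ref{count}(b) now gives $\A_q\subseteq\A_t$ for all $t\in\alpha\cap\Vv G$. As $\A_q$ contains a vanishing element, the claim follows.
\end{proof}

We can now assemble these statements.

\begin{thmA}
Let $G$ be a nonabelian group.
\begin{enumeratei}
\item Among any four vertices of $\Gv G$, at least two are adjacent.
\item Either $\Gv G$ is connected of diameter at most three, or it has exactly two components and both are complete graphs.
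\item The set $\Vv G$ is a union of at most four cliques, and $|\Vv G|\leq 11\,\sv G$.
\end{enumeratei}
\end{thmA}

\begin{proof}
(a) Suppose that four vertices are pairwise nonadjacent. By Proposition~\ref{kappa}, one of them lies in $\alpha$. By Proposition~\ref{local}(b), two of the other three lie in a common clique, a contradiction.

(b) Let $\beta=\alpha\cap\Vv G$, and let $\beta_0$ be the set of vertices in $\beta$ with no neighbour in $\kappa$. Since $\kappa$ is a nonempty clique, any two vertices outside $\beta_0$ are at distance at most three. So we may assume that $\beta_0\neq\emptyset$.

By Proposition~\ref{far}, each $q\in\beta_0$ is adjacent to the rest of $\beta$. If $\beta_0=\beta$, then $\kappa$ and $\beta$ are the two components, and both are complete. Otherwise each $q\in\beta_0$ is adjacent to a vertex having a neighbour in $\kappa$. It is then at distance at most three from every vertex.

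(c) Count the pairs $(g,p)$ with $p\in\kappa$ and $g\in\van G\cap\A_p$. Proposition~\ref{kappa} gives $|\kappa|\leq 3\sv G$, so we are done if $\beta$ is empty.

Otherwise, among the primes $q\in\alpha$ with $A_q$ noncentral, choose one for which $|\cent O{A_q}|$ is largest. Define $C$ as in Proposition~\ref{local}, with $Q=A_q$. Then
\[
\cent G{A_q}=\cent O{A_q}A=A_q\times C.
\]
Let $p\in\beta$. If $A_p$ does not centralize $\cent O{A_q}$, then $p\in\V C$. If it does, then $\cent O{A_p}=\cent O{A_q}$ by the choice of $q$. In this case $\cent G{A_p}=\cent G{A_q}$, and so $\A_p=\A_q$.

The primes of the second kind all divide a single vanishing class size. They therefore form a clique, and there are at most $\sv G$ of them. By Proposition~\ref{local}(a) and Theorem~\ref{ordinary}(a),(b), the set $\V C$ is a union of two cliques of $\Gv G$ and has at most $7\sv G$ elements. Together with $\kappa$, this gives four cliques and at most $(3+1+7)\sv G$ vertices.
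\end{proof}

The examples below show that (a) and (b) cannot be improved. We use the theorem of Lam and Leung \cite{LL}: if a sum of $n$ complex $m$th roots of unity is zero, then $n$ is a nonnegative integer combination of the primes dividing $m$.

\begin{example}\label{triple}
Let $A$ be cyclic of order $30$, and let $K=\F_{61}\oplus\F_{61}\oplus\F_{31}$. Let $A$ act on the three summands by scalars, with kernels of orders $3$, $2$ and $6$ respectively, and set $G=K\rtimes A$.

On $K$, an irreducible character of $G$ is a multiple of a sum of at most $30$ linear characters. So no element of $K$ is vanishing, and $\van G=G\setminus K$ by Lemma~\ref{coprime}(a). By Lemma~\ref{coprime}(c), the vanishing class sizes are
\[
61,\quad 5\cdot61,\quad 10\cdot61,\quad 15\cdot61,\quad 61^2,\quad 5\cdot61^2,\quad 31\cdot61^2 .
\]
Hence $2$, $3$ and $31$ are pairwise nonadjacent vertices of $\Gv G$.
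\end{example}

\begin{example}
Let $G$ be the direct product of the nonabelian groups of orders $14$ and $39$. The same argument shows that the vanishing class sizes are $7$, $21$, $13$, $26$ and $91$. Thus $\Gv G$ is a path of length three.

Next, let $K$ be the group of vectors in $(\Z/6\Z)^5$ with coordinate sum zero. Let $G$ be the Frobenius group obtained by letting a group of order $5$ permute the coordinates cyclically. The first coordinate gives a nontrivial linear character of $K$, and the induced character of $G$ vanishes at $(1,3,5,0,3)$. So the vanishing class sizes are $5$ and $6^4$, and $\Gv G$ is disconnected.
\end{example}

\section{Theorem B}

To prescribe the missing edges freely, we need a group with a large elementary abelian quotient, together with a module on which every element with nontrivial image in that quotient acts without nonzero fixed points. Such groups are Frobenius--Wielandt complements, and their abundance among groups of prime-power order was discovered by Scoppola \cite{scoppola}. The following explicit instance suffices here.

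\begin{lemma}\label{FW}
Let $s$ be a prime, let $n>1$ be a power of $s$, and let $F$ be the field of order $s^n$. Let $k$ be a finite field containing a primitive $s$th root of unity. Then there are an $s$-group $U$, a surjective homomorphism $a:U\to(F,+)$ and a nonzero finite $kU$-module $M$ such that $\cent Mu=0$ whenever $a(u)\neq0$.
\end{lemma}

\begin{proof}
Let $U$ consist of the upper unitriangular $(n+1)\times(n+1)$ matrices $u$ over $F$ whose superdiagonal is $(a,a^s,\ldots,a^{s^{n-1}})$ for some $a=a(u)\in F$. Superdiagonals add under multiplication, so $U$ is a group and $a$ is a surjective homomorphism. The matrices $1+cE_{1,n+1}$ with $c\in\F_s$ form a central subgroup $Z$ of order $s$.

Since $n$ is a power of the characteristic of $F$, for $u\in U$ we have
\[
u^n=1+(u-1)^n=1+a(u)^{1+s+\cdots+s^{n-1}}E_{1,n+1}.
\]
The last coefficient is the norm of $a(u)$ over $\F_s$. So $u^n$ generates $Z$ when $a(u)\neq0$. Let $M$ be induced from a faithful one-dimensional $kZ$-module. Then, for such $u$, the element $u^n$ acts on $M$ as a scalar different from $1$.
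\end{proof}

The following obstruction accounts for the last sentence of Theorem~B. By a \emph{non-neighbour} of a vertex we mean another vertex that is not adjacent to it.

\begin{proposition}\label{one}
Suppose that $\Gamma(G)$ has two nonadjacent vertices. Suppose also that every vertex which is not complete has at least two non-neighbours, and that no two distinct vertices have two non-neighbours in common. Then $\Gamma(G)$ has at least two complete vertices.
\end{proposition}

\begin{proof}
Assume that there is at most one complete vertex, and call it $s$ if it exists. The order of a nonabelian composition factor has at least three prime divisors, and these would all be complete vertices by Theorem~\ref{ordinary}(c). So $G$ is solvable. We argue in three steps.

\smallskip
\noindent (i) {\sl Let $V$ be a noncentral chief factor of $q$-power order, where the vertex $q$ is not complete. Then $s$ exists, and $G/\cent GV$ is an $s$-group.}

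Let $t$ be a prime dividing $|G:\cent GV|$, and choose a non-neighbour $p\neq t$ of $q$. The elements outside $\cent GV$ lie in $\A_q$, so $\A_p\subseteq\cent GV$. By Lemma~\ref{count}(b), $\A_p\subseteq\A_t$. Hence $t$ is a vertex, and every non-neighbour of $t$ is a non-neighbour of $p$. By our hypotheses, $t$ must be complete.

\smallskip
\noindent (ii) {\sl If the vertex $q$ is not complete, then $\nu_q=1$.}

Let $p$ be a non-neighbour of $q$. Suppose first that $G$ is not $q$-nilpotent. Then $G$ has a noncentral chief factor of $q$-power order; let $N$ be its centralizer. By (i), $G/N$ is a nontrivial $s$-group. Also $\A_p\subseteq N$, so $\nu_p=1$.

Let $P$ be a Sylow $p$-subgroup. It is not central, so $M=[\oh{p'}G,P]$ is a nontrivial normal subgroup of $G$. We have $M\leq N$, because $P\leq N$. Take a chief factor $V=M/M_0$ of $G$. By coprime action $M=[M,P]$, and therefore $\cent VP=1$. Thus $p$ divides $|G:\cent GV|$. As $p\neq s$, step (i) shows that $V$ is an $s$-group.

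Write $\overline G=G/M_0$, so that $\A_p(\overline G)\subseteq\overline N$, and choose an $s$-element $x\in\overline G\setminus\overline N$. By Lemma~\ref{count}(b), $x$ centralizes exactly one Sylow $p$-subgroup $P_1$ of $\overline G$. But $x$ also centralizes some $v\neq1$ in the $s$-group $V$, so $P_1^v=P_1$. Then $[v,P_1]\leq V\cap P_1=1$, contrary to $\cent V{P_1}=1$.

Hence $G$ is $q$-nilpotent. Suppose that $G/\oh{q'}G$ is nonabelian, and let $N$ be the preimage of its centre. Again $\A_p\subseteq N$, and now $q$ divides $|G:N|$. Lemma~\ref{count}(b) gives $\A_p\subseteq\A_q$, which is absurd. So $\nu_q=1$.

\smallskip
\noindent (iii) {\sl Conclusion.}

By (ii), the subgroup $O$ in \eqref{split} has prime-power order. Let $p$ and $q$ be nonadjacent vertices. Both $A_p$ and $A_q$ act nontrivially on $O$, hence on its Frattini quotient $W$. Choose $w\in W$ outside the proper subgroups $\cent W{A_p}$ and $\cent W{A_q}$. The class of $w$ in the quotient $W\rtimes A$ of $G$ has size divisible by $pq$, a contradiction.
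\end{proof}

\begin{thmB}
Let $\Lambda$ be a graph on a set of primes, with at least two complete vertices. The following are equivalent.
\begin{enumeratei}
\item $\Lambda=\Gamma(G)$ for some group $G$.
\item The complement of $\Lambda$ is bipartite.
\item $\Lambda=\Gamma(G)=\Gv G$ for some metanilpotent group $G$.
\end{enumeratei}
The equivalence fails for graphs with exactly one complete vertex.
\end{thmB}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Theorem~\ref{ordinary}(a). Assume (b). Let $\tau$ be the set of complete vertices, fix distinct $r,s\in\tau$, and partition the remaining vertices into cliques $\pi_1$ and $\pi_2$.

\smallskip
\noindent (i) {\sl Construction of a group $G_0$.}

Let $k$ be a finite field of characteristic $r$ containing primitive $t$th roots of unity for all $t\in\pi_1\cup\{s\}$. Take $F$, $U$, $a$ and $M$ from Lemma~\ref{FW}, with $n\geq|\pi_2|$. Choose elements $b_q\in F$, for $q\in\pi_2$, that are linearly independent over $\F_s$. Let $E=\F_s^{\pi_2}$. For $p\in\pi_1$ and $e=(e_q)\in E$, put
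\[
\iota_p(e)=\sum_{q}e_qb_q,
\]
where $q$ runs over the non-neighbours of $p$ in $\Lambda$ (these all lie in $\pi_2$). Then
\[
S=\{(e,(u_p)_{p\in\pi_1})\in E\times U^{\pi_1}\;:\;a(u_p)=\iota_p(e)\text{ for all }p\in\pi_1\}
\]
is an $s$-group, and it projects onto $E$. Let $H=S\times\prod_{p\in\pi_1}C_p$, where $C_p$ has order $p$.

For $p\in\pi_1$, let $M_p$ be a copy of $M$. We let $S$ act on $M_p$ through the coordinate $u_p$, we let $C_p$ act faithfully by scalars, and we let the other cyclic factors act trivially.

For $q\in\pi_2$, let $W_q$ be a finite field of characteristic $q$ containing a primitive $s$th root of unity $\zeta_q$. We let $S$ act on $W_q$ through multiplication by $\zeta_q^{e_q}$, and we let all the $C_p$ act trivially. Set
\[
G_0=\Big(\prod_{p\in\pi_1}M_p\times\prod_{q\in\pi_2}W_q\Big)\rtimes H .
\]
For $g\in G_0$, write $e(g)$ for its image in $E$.

\smallskip
\noindent (ii) {\sl The graphs $\Gamma(G_0)$ and $\Lambda$ agree on $\pi_1\cup\pi_2$.}

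For $q\in\pi_2$, the group $W_q$ is a normal abelian Sylow subgroup of $G_0$. Hence $g\in\A_q$ if and only if $e(g)_q\neq0$, and so $\pi_2$ is a clique of $\Gamma(G_0)$. An element of $\prod M_p$ with all components nonzero has class size divisible by every $p\in\pi_1$. So $\pi_1$ is a clique as well.

Let $p\in\pi_1$ and $q\in\pi_2$ be nonadjacent in $\Lambda$, and let $g\in\A_q$. Then $\iota_p(e(g))\neq0$. Let $h$ be the image of $g$ in $H$. The $S$-component of $h$ is a power of $h$, so Lemma~\ref{FW} gives $\cent{M_p}h=0$. Hence $g$ is $M_p$-conjugate to an element with zero component in $M_p$. This element centralizes the Sylow $p$-subgroup $C_p$, so $g\notin\A_p$. Therefore $p$ and $q$ are nonadjacent in $\Gamma(G_0)$.

Now let $p\in\pi_1$ and $q\in\pi_2$ be adjacent in $\Lambda$, and let $e\in E$ be the $q$th unit vector. Then $\iota_p(e)=0$, so there is an element $h\in S$ over $e$ with $u_p=1$. This element acts trivially on $M_p$. Take $0\neq m\in M_p$. The elements $m$ and $h$ commute and have coprime orders, so $|(mh)^{G_0}|$ is divisible by both $|m^{G_0}|$ and $|h^{G_0}|$. It is therefore divisible by $pq$.

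\smallskip
\noindent (iii) {\sl The complete vertices.}

Let $D$ be a direct product of nonabelian $t$-groups, one for each $t\in\tau$. The group $G=G_0\times D$ is metanilpotent, and all prime divisors of its order are vertices of $\Lambda$. Choose $d\in D$ noncentral in every factor. Then $d\in\van D$ by Theorem~\ref{vanishing}(a). So, for each $g\in G_0$, the element $gd$ is vanishing in $G$, and its class size is divisible by $|g^{G_0}|$ and by every prime in $\tau$. As $D$ is a $\tau$-group, (ii) yields $\Gamma(G)=\Gv G=\Lambda$. This proves (c).

\smallskip
Finally, consider a graph on seven primes whose complement consists of a hexagon and an isolated vertex. It satisfies (b) and has exactly one complete vertex. By Proposition~\ref{one}, it does not satisfy (a).
\end{proof}

The Corollary in the Introduction follows at once. The condition is necessary by Theorem~\ref{ordinary}(a). Conversely, given a graph with bipartite complement, add two complete vertices, label all the vertices by distinct primes, and apply Theorem~B.

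\section{Theorem C}

We view a rooted tree as a partially ordered set in which the root is the least element, and in which $t\leq u$ when $t$ lies on the path from the root to $u$. Products of trees are ordered coordinatewise.

\begin{definition}\label{model}
A \emph{tree model} of a graph $\Lambda$ consists of the following data:
\begin{enumeratei}
\item a partition of the vertices into two cliques $\pi_1$ and $\pi_2$;
\item a rooted tree $T_p$ for each $p\in\pi_1$;
\item for each $q\in\pi_2$, a nonempty subset $Z_q$ of $\prod_{p\in\pi_1}T_p$ that does not contain the least element.
\end{enumeratei}
For $p\in\pi_1$, let $Z^p$ be the set of elements of $\bigcup_qZ_q$ whose $p$th coordinate is not the root. We require that each $Z^p$ be nonempty, and that $p\in\pi_1$ and $q\in\pi_2$ be nonadjacent precisely when
\[
z\leq z'\qquad\text{for all } z\in Z_q \text{ and all } z'\in Z^p .
\]
\end{definition}

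This definition is modelled on the following computation.

\begin{lemma}\label{metabelian}
Let $G=K\rtimes A$, where $K$ and $A$ are abelian of coprime orders. Suppose that $K=\cent KA\times\prod_iK_i$, where $K_i\neq1$ is $A$-invariant and its order is a power of the prime $q_i$. Suppose also that $A/\cent A{K_i}$ is nontrivial and acts fixed-point-freely on $K_i$. Let $C_i=\irr{A/\cent A{K_i}}$, which is a nontrivial cyclic subgroup of $\irr A$.

Then $\V G$ is the union of two cliques: the set $\pi_1$ of primes dividing some $|C_i|$, and the set $\pi_2$ of the primes $q_i$. Moreover, $p\in\pi_1$ and $q\in\pi_2$ are nonadjacent if and only if $C_i\leq C_j$ whenever $q_i=q$ and $p$ divides $|C_j|$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{coprime}(c). Let $a\in A$ and $k\in\cent Ka$. A prime $q$ dividing $|K|$ divides $|(ka)^G|$ if and only if $a\notin\cent A{K_i}$ for some $i$ with $q_i=q$. A prime $p$ dividing $|A|$ divides $|(ka)^G|$ if and only if $k$ has a nontrivial component in some $K_j$ with $p$ dividing $|C_j|$. Such a component can occur in $\cent Ka$ precisely when $a\in\cent A{K_j}$.

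Taking $a=1$, we see that $\pi_1$ is a clique. So is $\pi_2$, since $A$ is not a union of two proper subgroups. Finally, $p$ and $q$ are adjacent if and only if $\cent A{K_j}\not\leq\cent A{K_i}$ for some $i$ and $j$ as above. This is equivalent to $C_i\not\leq C_j$.
\end{proof}

For the complexity statement, call a bipartite graph with sides $X$ and $Y$ \emph{representable} if there is a map $f:X\cup Y\to\Z^3$ such that $x\in X$ and $y\in Y$ are adjacent exactly when $f(x)\leq f(y)$. Equivalently, the non-edges between $X$ and $Y$ are the union of three chain graphs (bipartite graphs in which the neighbourhoods on one side are totally ordered by inclusion). Yannakakis \cite{yannakakis} proved that it is NP-complete to decide whether a bipartite graph is a union of three chain graphs. So representability is NP-complete. Deleting isolated vertices does not affect it.

\begin{thmC}
Let $\Lambda$ be a graph on a nonempty set of primes, with no complete vertex. Then $\Lambda=\Gamma(G)$ for some group $G$ if and only if $\Lambda$ has a tree model. This depends only on the isomorphism type of $\Lambda$, and deciding it is NP-complete.
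\end{thmC}

\begin{proof}
Definition~\ref{model} makes no use of the arithmetic of the vertices. It is therefore enough to prove the equivalence and the complexity statement.

\smallskip
\noindent (i) {\sl If $\Lambda=\Gamma(G)$, then $\Lambda$ has a tree model.}

By Theorem~\ref{ordinary}(d), $G=K\rtimes A$ with $K$ and $A$ abelian of coprime orders. Decompose $[K,A]$ into indecomposable $A$-invariant factors $K_i$. For $a\in A$, the decomposition $K_i=\cent{K_i}a\times[K_i,a]$ is $A$-invariant. So $a$ acts on $K_i$ either trivially or fixed-point-freely, and Lemma~\ref{metabelian} applies.

For $p\in\pi_1$, the cyclic $p$-subgroups of $\irr A$ form a rooted tree $T_p$ under inclusion. The product $\prod T_p$ is then the ordered set of cyclic $\pi_1$-subgroups of $\irr A$. The sets $Z_q=\{C_i:q_i=q\}$ give a tree model.

\smallskip
\noindent (ii) {\sl If $\Lambda$ has a tree model, then $\Lambda=\Gamma(G)$ for some $G$.}

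For $p\in\pi_1$, let $B_p$ be the additive abelian group with generators $g_t$, for $t\in T_p$, and the following relations: $g_t=0$ if $t$ is the root, and $pg_t=g_{t'}$ if $t'$ is the parent of $t$. The relation matrix is triangular, so each element of $B_p$ is uniquely a sum $\sum c_tg_t$ over the non-root nodes, with $0\leq c_t<p$. It follows that $\langle g_t\rangle\leq\langle g_u\rangle$ if and only if $t\leq u$. Thus $z\mapsto C_z=\prod_p\langle g_{z_p}\rangle$ embeds the ordered set $\prod T_p$ into the set of cyclic subgroups of $B=\prod B_p$.

Let $A=\irr B$, and identify $\irr A$ with $B$. For each $q\in\pi_2$ and each $z\in Z_q$, take a finite field $K_{q,z}$ of characteristic $q$ containing a root of unity of order $|C_z|$. Let $A$ act on it by scalars, with kernel the annihilator of $C_z$. By Lemma~\ref{metabelian}, the group $(\prod K_{q,z})\rtimes A$ has prime graph $\Lambda$.

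\smallskip
\noindent (iii) {\sl Existence of a tree model is in NP.}

In a given model, keep one element of each $Z_q$ and one of each $Z^p$. For each edge between $p\in\pi_1$ and $q\in\pi_2$, keep also a pair $z\in Z_q$, $z'\in Z^p$ with $z\not\leq z'$. Discard all other elements from the sets $Z_q$. Then replace each $T_p$ by the ordered subset consisting of its root and the nodes still in use. The result is a tree model of the same graph, and its size is polynomial in the number of vertices.

\smallskip
\noindent (iv) {\sl Existence of a tree model is NP-hard.}

Let $\Sigma$ be a bipartite graph with nonempty sides $X$ and $Y$ and no isolated vertex. Adjoin ten new vertices to form the sets
\[
\mathcal P=Y\cup\{s_1,s_2,s_3,t,a,b\},\qquad \mathcal Q=X\cup\{q_0,q_1,q_2,q_3\}.
\]
Let $\Delta$ be the bipartite graph with these sides whose neighbourhoods are as follows, where $\Sigma(y)$ is the neighbourhood of $y\in Y$ in $\Sigma$:
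\begin{gather*}
\Delta(s_i)=\{q_0\},\qquad \Delta(t)=\{q_0,q_1\},\qquad \Delta(y)=\Sigma(y)\cup\{q_0,q_1\},\\
\Delta(a)=X\cup\{q_0,q_2\},\qquad \Delta(b)=\mathcal Q .
\end{gather*}
On the other side, for $x\in X$, this gives
\begin{gather*}
\Delta(q_0)=\mathcal P,\qquad \Delta(q_1)=Y\cup\{t,b\},\qquad \Delta(x)=\Sigma(x)\cup\{a,b\},\\
\Delta(q_2)=\{a,b\},\qquad \Delta(q_3)=\{b\}.
\end{gather*}
Let $\Lambda$ be the complement of $\Delta$. As $\Delta$ is connected, $\Lambda$ has no complete vertex, and $\{\mathcal P,\mathcal Q\}$ is its only partition into two cliques. We claim that $\Lambda$ has a tree model if and only if $\Sigma$ is representable.

Suppose that $f=(f_1,f_2,f_3)$ represents $\Sigma$. After a translation, all values of the $f_i$ lie between $2$ and some integer $m$. Take $\pi_1=\mathcal P$, and let each $T_p$ be the chain $\{0,\ldots,m\}$. Write $e_p$ for the unit vectors, and put
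\[
u=\sum_{i=1}^3e_{s_i},\qquad \hat f(v)=\sum_{i=1}^3f_i(v)e_{s_i},\qquad w=mu+e_t+e_a+e_b+\sum_{y\in Y}e_y .
\]
Define
\begin{gather*}
Z_{q_0}=\{u\},\qquad Z_{q_1}=\{u+e_t\},\qquad Z_x=\{\hat f(x)\},\qquad Z_{q_2}=\{mu+e_a\},\\
Z_{q_3}=\{w\}\cup\{\hat f(y)+e_t+e_y\;:\;y\in Y\}.
\end{gather*}
The greatest element of $Z_{q_3}$ is $w$. The least elements of $Z^{s_i}$, $Z^t$, $Z^y$, $Z^a$ and $Z^b$ are, respectively,
\[
u,\qquad u+e_t,\qquad \hat f(y)+e_t+e_y,\qquad mu+e_a,\qquad w .
\]
Comparing these vectors with the sets $Z_q$ gives exactly the neighbourhoods of $\Delta$ listed above. So this is a tree model of $\Lambda$.

Conversely, suppose that $\Lambda$ has a tree model. In either orientation, $\pi_1$ contains a vertex $p^*$ that is joined in $\Delta$ to all of $\pi_2$, namely $b$ or $q_0$. Every element of $\bigcup Z_q$ then lies below a fixed element of $Z^{p^*}$. So we may assume that all the trees are chains of nonnegative integers. Let $\mu(q)$ be the coordinatewise maximum of $Z_q$, and let $\lambda(p)$ be the coordinatewise minimum of $Z^p$. Then $p$ and $q$ are joined in $\Delta$ if and only if $\mu(q)\leq\lambda(p)$.

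If the $p$th coordinate of $\mu(q)$ is nonzero, then $Z_q$ meets $Z^p$, and so $\lambda(p)\leq\mu(q)$. Consequently, in this case,
\begin{equation}\label{nested}
\Delta(p)\subseteq\Delta(p')\qquad\text{for every }p'\in\Delta(q).
\end{equation}

Suppose that $\pi_1=\mathcal P$. Let $x\in X$, and choose $y\in\Sigma(x)$. If the $p$th coordinate of $\mu(x)$ is nonzero, then \eqref{nested} gives $\Delta(p)\subseteq\Delta(a)\cap\Delta(y)\subseteq X\cup\{q_0\}$. Hence $p\in\{s_1,s_2,s_3\}$. These three coordinates of $\mu$ on $X$ and of $\lambda$ on $Y$ therefore represent $\Sigma$.

Suppose that $\pi_1=\mathcal Q$. Let $y\in Y$, and choose $x\in\Sigma(y)$. If the coordinate of $\mu(y)$ at $v\in\mathcal Q$ is nonzero, then \eqref{nested} gives $\Delta(v)\subseteq\Delta(q_1)\cap\Delta(x)\subseteq Y\cup\{b\}$. Hence $v=q_3$. Take for $f_1$ the $q_3$-coordinate of $-\lambda$ on $X$ and of $-\mu$ on $Y$, and let $f_2=f_3=0$. Then $f$ represents $\Sigma$.

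This proves the claim. As $\Lambda$ is obtained from $\Sigma$ in polynomial time, the proof is complete.
\end{proof}

\end{document}
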